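\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
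\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\title[Zero-cycles on products of CM curves]{The local-global conjecture for zero-cycles\\on products of CM curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of curves over a number field whose Jacobians have complex multiplication and have their torsion points in an abelian extension of a CM field. Let $p$ be an odd prime that divides neither the discriminants of the CM orders nor the degree of their field of definition. We prove the $p$-primary part of the conjecture of Colliot-Th\'el\`ene--Sansuc and Kato--Saito for the Albanese kernel of $X$: in cohomological form for all such $p$, and for Chow groups when $p$ is ordinary. No finiteness of Tate--Shafarevich groups is assumed. The same results follow for Fermat surfaces and for certain Kummer surfaces. The global cycles are symbols of Heegner points, whose local behaviour is prescribed by lowering the ranks of Selmer groups.
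\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. In this article we establish, for a large class of products of curves with complex multiplication, the $p$-primary part of the local-global conjecture for zero-cycles of Colliot-Th\'el\`ene--Sansuc (\cite{CTS}) and Kato--Saito (\cite{KS}) on the Albanese kernel. Our main tool is rank lowering at auxiliary primes, as developed by Mazur--Rubin (\cite{MR}), Bertolini--Darmon (\cite{BD}), Howard (\cite{How}) and W.~Zhang (\cite{Zh}). We use it to show that two cohomology classes with prescribed localizations come from Heegner points over one cyclic extension. Their cup product is then the class of a zero-cycle. The idea of splitting cohomology classes by Heegner points over ring class fields goes back to \c{C}iperiani--Wiles (\cite{CW}).

To state the results, let $X$ be a smooth, projective, geometrically integral variety of dimension $d$ over a number field $k$. For a finite place $v$, put $X_v\defeq X\otimes_kk_v$ (infinite places play no role, as $p$ is odd). Write $\Br(X)\{p\}$ for the $p$-primary part of the Brauer group. The Brauer--Manin pairing
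\[ \prod_v\CH_0(X_v)\times\Br(X)\{p\}\longrightarrow\Q/\Z \]
vanishes on global cycles. The conjecture predicts that, conversely, a family $(z_v)$ orthogonal to $\Br(X)\{p\}$ can be approximated by a global cycle modulo every power of $p$. In the formulation of \cite[Conjecture 1.5]{CT} the approximation takes place in \'etale cohomology. In the stronger formulation known as Conjecture (E) (see \cite{Wit}) it takes place in Chow groups.

Let $F^2(X)$ be the kernel of the Albanese map on classes of degree $0$. From now on $X=C_1\times\dots\times C_d$ is a product of curves with $C_i(k)\neq\emptyset$. Write $J_i$ for the Jacobian of $C_i$ and set $J\defeq\prod_iJ_i$. Then $\CH_0(X)=\Z\oplus J(k)\oplus F^2(X)$. On the first two summands the conjecture follows from class field theory and from the finiteness of the Tate--Shafarevich group of $J$ (see \cite{GH}). The problem is the third summand, where global cycles have to be constructed.

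\begin{itheorem}[Cohomological form]\label{thmA}
Suppose that Assumption \ref{ass} holds and let $n\geq1$. If $(z_v)\in\prod_vF^2(X_v)$ is orthogonal to $\Br(X)\{p\}$, then there is $z\in F^2(X)$ that has the same class as $z_v$ in $H^{2d}(X_v,\mu_{p^n}^{\otimes d})$ for every $v$.
\end{itheorem}

The proof is in \S\ref{secA}. There is no restriction on the type of reduction at $p$, or on the ramification of $p$ in $k$. At ordinary primes we obtain the stronger form.

\begin{itheorem}[Chow groups]\label{thmB}
Suppose that Assumption \ref{ass} holds and that $J$ has potentially ordinary reduction above $p$. Then the middle term of
\[ F^2(X)\longrightarrow\prod_v\varprojlim_nF^2(X_v)/p^n\longrightarrow\Hom\bigl(\Br(X)\{p\},\Q/\Z\bigr) \]
is finite, and the sequence is exact.
\end{itheorem}

This is proved in \S\ref{secB}. The closest earlier results concern products of two elliptic curves. Gazaki--Hiranouchi showed that the middle term vanishes in many unramified situations (\cite{GH}). For the square of a CM elliptic curve and an ordinary prime, Gazaki--Koutsianas found that non-trivial local classes appear after a base change, and lifted them to global cycles in many examples (\cite{GK}). For some of these surfaces, Wills constructed infinitely many base fields over which such lifts exist (\cite{Wil}).

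Theorem \ref{thmB} applies to all powers of any CM elliptic curve $\mathcal E$ over $\Q$, to every odd prime that splits in its endomorphism ring, and to every number field contained in an abelian extension of a CM field. For instance, suppose that $X=\mathcal E^2$, that $\mathcal E[p^n]$ is rational over $k$ and that $k$ has $t$ places above $p$. Then the middle term modulo $p^n$ is $(\Z/p^n)^t$, and the global cycles fill a subgroup $(\Z/p^n)^{t-2}$.

Finally, we obtain results for simply connected surfaces, where the Albanese kernel consists of all classes of degree $0$.

\begin{itheorem}[Fermat and Kummer surfaces]\label{thmC}
Let $k$ be contained in an abelian extension of a CM field. The conclusion of Theorem \ref{thmA} holds for
\begin{enumerate}
\item the Fermat surface $x_0^m+x_1^m=x_2^m+x_3^m$ over $k$, if $p\nmid m\,[k(\mu_m):k]$;
\item the Kummer surface over $k$ of a product of two CM elliptic curves over $\Q$, if $p$ does not divide the discriminants of their geometric endomorphism rings.
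\end{enumerate}
The conclusion of Theorem \ref{thmB} holds if, moreover, $p\equiv1\pmod m$ in case $(1)$, or $p$ splits in both rings in case $(2)$.
\end{itheorem}

See \S\ref{secC}. Earlier evidence for Kummer surfaces is due to Gazaki--Love (\cite{GLo}). For cycles of degree $1$ on related surfaces, conditionally on the finiteness of Tate--Shafarevich groups, see the work of Colliot-Th\'el\`ene--Scavia--Skorobogatov (\cite{CTSS}).

Our hypotheses are the following.

\begin{assumption}\label{ass}
\begin{enumerate}
\item There is an extension $k_1/k$ of degree prime to $p$ such that each $\End_{k_1}(J_i)$ contains a commutative subring of rank $2\dim J_i$ and discriminant prime to $p$.
\item The field $k(J[p^\infty])$ is contained in an abelian extension of a CM number field.
\end{enumerate}
\end{assumption}

Condition (2) is what makes Heegner points available. We prove nothing for $p=2$ or for the primes excluded by (1). At non-ordinary primes we obtain only the cohomological form.

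\subsection*{Notation and conventions}
Fix an isomorphism $\C\simeq\Qb$, by which algebraic Hecke characters are identified with $p$-adic Galois characters. The valuation $v_p$ satisfies $v_p(p)=1$. We write $G_E$ for the absolute Galois group of a field $E$ and $\cyc$ for the $p$-adic cyclotomic character.

Let $K$ be a CM field with real subfield $F$, let $c\in G_F$ be a complex conjugation and let $\Ver:G_F\to G_K^{\mathrm{ab}}$ be the transfer. A character $\xi$ of $G_K$ is \emph{anticyclotomic} if $\xi\circ\Ver=1$, and \emph{self-dual} if $\det\Ind_K^F\xi=\cyc$. Then $\xi^c=\xi^{-1}$, respectively $\xi^c=\xi^{-1}\cyc$. An abelian extension of $K$ is anticyclotomic if its characters are. A prime that is inert in $K/F$ splits completely in any anticyclotomic extension in which it is unramified.

\section{Preliminaries on Galois symbols}

Throughout this section $A_1,A_2$ are abelian varieties over a number field $k$, and $\cO_i\subset\End_k(A_i)$ is a commutative subring of rank $2\dim A_i$ and discriminant prime to $p$. We fix $n\geq1$.

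\subsection{Symbols}
Set $M\defeq A_1[p^n]\otimes A_2[p^n]$ and denote Kummer maps by $\delta$. For a field $E\supset k$, let $\Symb(E)\subset H^2(E,M)$ be the subgroup generated by the classes
\[ \cores_{E'/E}(\delta x_1\cup\delta x_2),\qquad[E':E]<\infty,\quad x_i\in A_i(E'). \]
These subgroups are respected by restriction and corestriction.

Let $W_0\subset\Qb$ be the ring of integers of a finite unramified extension of $\Q_p$ that splits both $\cO_i\otimes\Z_p$. Let $\F_0$ be its residue field and $q\defeq\#\F_0$. The idempotents of $\cO_i\otimes W_0$ decompose $T_pA_i\otimes W_0$ into summands of rank $1$. We fix one summand $W_0(\psi_i)$ for each $i$. Write $M_\psi\defeq(W_0/p^n)(\psi_1\psi_2)$, and let $\Symb_\psi(E)\subset H^2(E,M_\psi)$ be the corresponding summand of $\Symb(E)\otimes W_0$.

By \cite[Theorem 6]{ST}, inertia at a place $v$ acts on the prime-to-$v$ Tate modules of $A_i$ through roots of unity of $\cO_i\otimes\Q$. These have order prime to $p$. Hence $A_1$ and $A_2$ acquire good reduction over an extension of $k_v$ of degree prime to $p$.

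\subsection{Local symbols}
Let $E$ be a finite extension of $\Q_p$. A \emph{$W_0$-group} is a $p$-divisible group $G$ over $\cO_E$ with an action of $W_0$ for which its Tate module has rank $1$. Its \emph{type} $\Phi(G)$ is the set of embeddings $W_0\to\C_p$ that occur in $\mathrm{Lie}(G)\otimes\C_p$. The type of the Cartier dual is the complement of $\Phi(G)$.

For a finite flat commutative group scheme $\cG$ over $\cO_E$, a class in $H^1(E,\cG)$ is \emph{flat} if it extends to a torsor over $\cO_E$. This may be checked after an unramified extension. The flat classes of $\cG$ and of its Cartier dual are exact annihilators of each other (\cite[III.1]{Mil}). For the torsion of an abelian scheme, the flat classes are the Kummer classes.

\begin{lemma}\label{types}
Let $G,G'$ be $W_0$-groups over $\cO_E$.
\begin{enumerate}
\item If $\Phi(G)\subset\Phi(G')$, then every $W_0[G_E]$-linear map $G[p^n]\to G'[p^n]$ preserves flat classes.
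\item If $\Phi(G)\cap\Phi(G')=\emptyset$, then the cup product in $H^2(E,G[p^n]\otimes_{W_0}G'[p^n])$ of two flat classes is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem B]{SW}, homomorphisms of $p$-divisible groups over $\cO_{\C_p}$ are the maps of Tate modules that respect the subspaces $\mathrm{Lie}\otimes\C_p\subset T\otimes\C_p(-1)$. In (1), every $W_0$-linear map of Tate modules does so. The given map therefore extends to the group schemes over $\cO_{\C_p}$, and hence over $\cO_E$.

In (2), by local duality it suffices to test the cup product against the $W_0[G_E]$-linear maps from $G[p^n]$ to the Cartier dual of $G'[p^n]$. These preserve flat classes by (1).
\end{proof}

\begin{proposition}\label{local}
Suppose that $\Phi(G_1)\cap\Phi(G_2)\neq\emptyset$. There is a finite extension $E_0$ of the base field with the following property. Let $E/E_0$ be finite, let $\F/\F_0$ be finite and let $\chi:G_E\to\F^\times$ be unramified. Then $G_i[p]\simeq\F_0\otimes\mu_p$ is a trivial $G_E$-module, and the $\F$-bilinear cup product between the flat classes in $H^1(E,G_1[p]\otimes\chi)$ and those in $H^1(E,G_2[p]\otimes\chi^{-1})$ has rank at least $2$.
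\end{proposition}

\begin{proof}
Choose $\tau\in\Phi(G_1)\cap\Phi(G_2)$. Let $G$ be the base change along $\tau$ of a Lubin--Tate group of $W_0$; its type is $\{\tau\}$. Choose $E_0$ containing $\tau(W_0)$, $\mu_p$ and the $p$-torsion of $G,G_1,G_2$, with residue field larger than $\F_0$. By Lemma \ref{types}(1) we may assume that $G_1=G_2=G$.

Let $E'/E$ be the extension cut out by $\chi$, with maximal ideal $\fm$. Identify $G[p]$ with $\F_0\otimes\mu_p$. The flat classes over $E'$ form a subspace $\cL=G(\fm)/p$ of $E'^\times\otimes\F_0$, and the cup product is the $\F_0$-bilinear Hilbert symbol. We claim that the radical of $\cL$ lies in the kernel of $\cL\twoheadrightarrow\fm/\fm^2$. This suffices. Indeed, $\fm/\fm^2$ is free of rank at least $2$ over $\F_0[\Gal(E'/E)]$, the pairing is Galois invariant, and $[E':E]$ is prime to $p$.

Let $C\subset G[p]$ be the kernel of the trace $\Tr:\F_0\to\F_p$. Factor multiplication by $p$ as $G\to G/C\xrightarrow{\alpha}G$, and put $\cG\defeq\ker\alpha$. The non-zero points of $G[p]$ have valuation $1/(q-1)$, so
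\[ a\defeq v_p(\alpha'(0))=1-\frac{q/p-1}{q-1}>\frac12. \]
Torsors under $\cG$ have discriminant of valuation $pa$. Torsors under its Cartier dual have discriminant of valuation $p(1-a)<pa$.

Let $x\in\fm\smallsetminus\fm^2$. The torsor $\alpha^{-1}(x)$ has class $\Tr x$ and is defined by an Eisenstein polynomial, so its ring of functions is a maximal order. Hence $\Tr x$ is not flat for the dual of $\cG$. The flat classes of $\cG$ are $\Tr\cL$, so $(\Tr x,\Tr y)\neq0$ for some $y\in\cL$.

For $s\in\Gal(\F_0/\F_p)$, the space $s(\cL)$ consists of the flat classes of $G$ with its $W_0$-action twisted by $s^{-1}$. By Lemma \ref{types}(2), $s(\cL)$ and $s'(\cL)$ are orthogonal for $s\neq s'$. Thus $(\Tr x,\Tr y)=\Tr\,(x,y)$. So $(x,y)\neq0$, which proves the claim.
\end{proof}

Let $v\mid p$. Over an extension of $k_v$ where $A_i$ has good reduction, $W_0(\psi_i)$ is the Tate module of a $W_0$-group, namely a summand of $A_i[p^\infty]\otimes W_0$. Let $\Sigma$ be the set of $v\mid p$ at which the types of $\psi_1$ and $\psi_2$ meet. The set attached to a finite extension of $k$ consists of the places above $\Sigma$.

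\begin{corollary}\label{localsymb}
We have $\Symb_\psi(k_v)=H^2(k_v,M_\psi)$ if $v\in\Sigma$, and $\Symb_\psi(k_v)=0$ otherwise.
\end{corollary}

\begin{proof}
If $v\in\Sigma$, then Proposition \ref{local} and Nakayama's lemma give the equality over a large extension of $k_v$, and corestriction is surjective on $H^2$. If $v\notin\Sigma$, the vanishing of $\delta x_1\cup\delta x_2$ can be checked after an extension of degree prime to $p$, so we may assume good reduction. For $v\nmid p$ both classes are then unramified. For $v\mid p$ apply Lemma \ref{types}(2).
\end{proof}

\subsection{Change of base field}
Local duality identifies $H^2(k_v,M_\psi)$ with the coinvariants $M_\psi(-1)_{G_{k_v}}$. By the reciprocity law we obtain a complex
\begin{equation}\label{complex}
\Symb_\psi(k)\longrightarrow\bigoplus_{v\in\Sigma}H^2(k_v,M_\psi)\longrightarrow M_\psi(-1)_{G_k}.
\end{equation}

\begin{lemma}\label{descent}
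If \eqref{complex} is exact over a finite Galois extension $k'$ of $k$, then it is exact over $k$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma\neq\emptyset$, so that the second map is onto. The last two terms over $k$ are the $\Gal(k'/k)$-coinvariants of those over $k'$, the projection being corestriction. Taking coinvariants is right exact. Hence the kernel over $k'$ maps onto the kernel over $k$.
\end{proof}

\section{Selmer groups and Kolyvagin primes}\label{secSel}

We keep the notation above. We assume that $\Sigma\neq\emptyset$ and that $k(A_1[p^\infty],A_2[p^\infty])$ lies in an abelian extension of a CM field.

\subsection{Choice of the fields}

\begin{lemma}\label{fields}
After replacing $k$ by a finite Galois extension, there is a CM subfield $K\subset k$, Galois over $\Q$ and with real subfield $F$, such that:
\begin{enumerate}
\item $[F:\Q]$ is even, $\mu_{p^n}\subset K$, and $K/F$ is unramified at all finite places;
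\item $k/K$ is anticyclotomic and unramified, and the places above $p$ split completely in $k/F$;
\item $\psi_1,\psi_2$ extend to self-dual characters of $G_K$ that come from everywhere unramified Hecke characters whose infinity types are CM types;
\item $A_1,A_2$ have everywhere good reduction and rational $p^n$-torsion over $k$, and for $w\in\Sigma$ the field $k_w$ contains the field $E_0$ of Proposition \ref{local}.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Galois CM field $K_0\supset\Q(\mu_{p^n})$, with real subfield $F_0$, such that $K_0^{\mathrm{ab}}$ contains $k(A_1[p^\infty],A_2[p^\infty])$. Put $k_0\defeq K_0k(A_1[p^n],A_2[p^n])$. The restriction of $\psi_i$ to $G_{k_0}$ extends to $G_{K_0}$. The extension has Hodge--Tate weights in $\{0,1\}$ and is pure of the same weight as $T_pA_i$. So it comes from a Hecke character whose infinity type is a CM type.

It follows that $\cyc^{-1}\det\Ind\psi_i$ is a character of $G_{F_0}$ of finite order. It is totally even. So is $\theta\circ\Ver$, for every character $\theta$ of $\Gal(k_0/K_0)$. Let $F\supset F_0$ be a totally real Galois number field of even degree over which all these characters become trivial. By Krasner's lemma we may also require its completions at finitely many given primes to contain given local fields. If these local fields are large enough, $K\defeq FK_0$ and $Fk_0$ have the stated properties.
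\end{proof}

Until the end of \S\ref{secexact} we assume that $k$ is as in Lemma \ref{fields}. Set
\[ \Delta\defeq\Gal(k/K),\qquad\psi\defeq\psi_1,\qquad\psi'\defeq\psi_2^c. \]
The characters $\psi,\psi'$ of $G_k$ occur in the Tate modules of $A_1$ and $A_2^c$, and are trivial modulo $p$. Let $\Xi$ be the set of all their extensions to $G_K$. Each has $\#\Delta$ extensions, and all of them are as in (3).

\subsection{Auxiliary characters}\label{secaux}
Let $\mathfrak r$ be a prime of $F$. Consider the maximal anticyclotomic extension of $K$ that is tame at $\mathfrak r$ and unramified elsewhere. Its inertia group has index at most the class number of $K$. It is a quotient of the cyclic group $(\cO_K/\mathfrak r)^\times/(\cO_F/\mathfrak r)^\times$ by a subgroup of order dividing $\#\mu(K)$, because a unit of the form $a/a^c$ is a root of unity.

A \emph{Kolyvagin prime} is a prime $\lambda$ of $F$ that is inert in $K$. Then $\lambda\nmid p$ and $t(\lambda)\defeq v_p(N\lambda+1)\geq1$. By the previous paragraph there is a constant $c_0$ with the following property. For every $\lambda$ there is an anticyclotomic character $\varphi_\lambda$, unramified outside $\lambda$, of order dividing $p^{t(\lambda)+c_0}$, whose restriction to inertia has order at least $p^{t(\lambda)-c_0}$.

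We make the following choices, in this order.
\begin{itemize}
\item A Kolyvagin prime $\lambda_0$ with $t(\lambda_0)>c_0$. We put $\chi_0\defeq\varphi_{\lambda_0}$.
\item An anticyclotomic character $\chi_1$ of prime order $\ell_1\nmid\#\mu(K)\cdot\#\Delta$, ramified at most at one prime of $F$, which splits in $K$ and does not divide $p$. By Zsigmondy's theorem we may choose $\ell_1$ so that $\F_0\subset\F_p(\mu_{\ell_1})$.
\item A number field $Q\subset\C$ containing the values of $\chi_0$, $\chi_1$ and the Hecke characters in $\Xi$.
\item A prime $\ell\nmid2p\,\#\Delta$ that splits completely in $K$, is unramified in $Q$ and for $\chi_1$, and modulo which $p$ has odd order.
\end{itemize}
Such an $\ell$ exists. By Kummer theory, $K(\mu_{2^a},p^{1/2^a})$ does not contain $\mu_{2^{a+1}}$ for large $a$. It suffices to take a large $\ell\not\equiv1\pmod{2^{a+1}}$ that splits completely in this field.

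Fix a prime $\fl\mid\ell$ of $F$, and let $K_\infty$ be the anticyclotomic $\Z_\ell$-extension of $K$ unramified outside $\fl$. Let $\chi_2$ be a ramified character of finite order of $\Gal(K_\infty/K)$; it will be specified in \S\ref{secprop}. Set
\[ \chi\defeq\chi_1\chi_2,\qquad W\defeq\Z_p[\chi]\supset W_0,\qquad\F\defeq W/p,\qquad R\defeq\F[\Delta]. \]
The ring $R$ is a product of self-injective local rings. Let $\rho:G_K\to R^\times$ be the product of $\chi$ and the tautological character. Its values generate $R$ over $\F_p$. By Shapiro's lemma,
\[ H\defeq H^1(K,R(\rho))=H^1(k,\F(\chi)). \]

Let $\Omega$ be the compositum of the maximal anticyclotomic extension of $K$ and the maximal extension of $K$ unramified above $\ell$. Fix an inertia element $z\in G_K$ above $\fl$ with $\chi_2(z)\neq1$. It is central in $\Gal(\Omega/K)$, and $\rho(z)=\chi_2(z)$.

\begin{lemma}\label{cheb}
Let $H'\subset H$ be a finite $R$-submodule and let $f\in\Hom_R(H',R)$. The elements $\sigma\in G_\Omega$ such that $x((c\sigma)^2)=f(x)$ for all $x\in H'$ form a coset of an open subgroup.
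\end{lemma}

\begin{proof}
Since $z$ is central and $\rho(z)-1$ is a unit, restriction to $G_\Omega$ is injective on $H$. Consider the evaluation map $e:G_\Omega\to\Hom_R(H',R)$. Its image is stable under $\rho(G_K)$, so it is an $R$-submodule. Its annihilator in $H'$ is zero, so $e$ is onto.

Conjugation by $z$ multiplies $e(\sigma)$ by $\chi_2(z)$ and $e(c\sigma c)$ by $\chi_2(z)^{-1}$. These scalars have distinct minimal polynomials over $\F_p$, because $p$ has odd order modulo $\ell$. Hence the homomorphism $\sigma\mapsto e(c\sigma c)+e(\sigma)$ is onto as well.
\end{proof}

\subsection{Selmer groups}\label{secselmer}
For a place $w$ of $k$, put $H_w\defeq H^1(k_w,\F(\chi))$. This group vanishes if $\chi$ is ramified at $w$. Fix a primitive $p$-th root of unity, so as to define $\inv_w$ on $H^2(k_w,\F)$. Conjugation by $c$ maps $H_w$ to $H^1(k_{cw},\F(\chi^{-1}))$. On the sum of the $H_w$ over the places above a finite set of primes of $F$, define
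\[ \langle x,y\rangle\defeq\sum_w\inv_w\bigl(x_w\cup(y^c)_w\bigr),\qquad[x,y]\defeq\sum_{g\in\Delta}\langle gx,y\rangle g^{-1}\in R. \]
The cup product is skew-symmetric, and $c$ inverts both $\mu_p$ and $\Delta$. Hence $[\,,]$ is a perfect symmetric $R$-bilinear form. A \emph{Lagrangian} is a free direct summand that equals its orthogonal complement.

The module $\cH\defeq\bigoplus_{w\mid p}H_w$ is non-zero and free over $R$. Let $\cL=\bigoplus\cL_w$ and $\cL'=\bigoplus\cL'_w$ consist of the flat classes for the $p$-divisible groups with Tate modules $W(\psi\chi)$ and $W(\psi'\chi)$. A $p$-divisible group is determined by its Tate module, and $\psi,\psi'$ extend to self-dual characters of $G_K$. Therefore $\cL$ and $\cL'$ are $\Delta$-stable and Lagrangian. In particular $\cL'_w$ is the annihilator of the flat classes of $\psi_2\chi^{-1}$, so Proposition \ref{local} gives
\begin{equation}\label{two}
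\dim_\F\cL_w/(\cL_w\cap\cL'_w)\geq2\qquad\text{for }w\in\Sigma.
\end{equation}

Let $\lambda$ be a Kolyvagin prime and $\Fr_\lambda\in G_F$ a Frobenius element. Then $\rho$ is trivial on $G_{K_\lambda}$, and
\[ H_\lambda\defeq\bigoplus_{w\mid\lambda}H_w=\Hom(G_{K_\lambda},R)=Ra_\lambda\oplus Rb_\lambda. \]
Here $a_\lambda$ is unramified with $a_\lambda(\Fr_\lambda^2)=1$, and $b_\lambda$ generates the \emph{transverse} classes, which are those vanishing on $\Fr_\lambda^2$. Both are isotropic. We normalize $b_\lambda$ by $[a_\lambda,b_\lambda]=1$.

\begin{definition}
Let $\fn$ be a product of $\omega(\fn)$ distinct Kolyvagin primes. Let $H_\fn\subset H$ consist of the classes that are unramified outside $p\fn$ and transverse at $\fn$. Write $\loc_p:H_\fn\to\cH$ for localization, and put
\[ Z_\fn\defeq\ker(\loc_p),\qquad\Sel_\fn(\cL)\defeq\loc_p^{-1}(\cL),\qquad\Sel_\fn(\cL')\defeq\loc_p^{-1}(\cL'). \]
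\end{definition}

By Poitou--Tate duality, $\loc_p(H_\fn)$ is its own orthogonal complement.

The same definitions and dualities apply with $R$ replaced by a residue field $\kappa=R/\fm$; we indicate this by a subscript $\kappa$. No non-zero subquotient of $R(\rho)$ has $G_K$-invariants. So an isomorphism $\kappa\simeq R[\fm]$ identifies $H_{\fn,\kappa}$, $Z_{\fn,\kappa}$ and $\Sel_\fn(\cL)_\kappa$ with the $\fm$-torsion of the corresponding $R$-modules. For a Lagrangian $\Lambda$, it identifies $\Lambda_\kappa\defeq\Lambda\otimes\kappa$ with $\Lambda[\fm]$.

\begin{proposition}\label{parity}
For every $\kappa$, the dimensions of $\Sel_\fn(\cL)_\kappa$ and $\Sel_\fn(\cL')_\kappa$ are congruent to $\omega(\fn)$ modulo $2$.
\end{proposition}

\begin{proof}
We treat $\cL$; the other case is the same. If the condition at a Kolyvagin prime $\lambda\nmid\fn$ is dropped, the image of the resulting group in $H_{\lambda,\kappa}$ is an isotropic line, by duality. There are only two such lines, the unramified one and the transverse one. So passing from $\fn$ to $\fn\lambda$ changes the dimension by $1$, and we may assume that $\fn=1$.

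Choose $\xi\in\Xi$ extending $\psi$ such that $\xi\chi$ reduces to $\rho\bmod\fm$. Up to extension of scalars, $\Sel_1(\cL)_\kappa$ is the kernel of a uniformizer on the discrete Bloch--Kato Selmer group of the symplectic representation $\Ind_K^F(\xi\chi)$ (see \cite[\S3]{BK} for the conditions at $p$). The quotient of that group by its divisible part carries a non-degenerate alternating pairing (\cite{Fl}). Our dimension therefore has the parity of $\dim H^1_f(F,\Ind_K^F(\xi\chi))$.

The representation $\Ind_K^F(\xi\chi)$ comes from a Hilbert newform of parallel weight $2$ and trivial character. For such forms and $p>2$, Nekov\'a\v{r} proved that $(-1)^{\dim H^1_f}$ is the root number (\cite{Nek2}). Our form is ramified only at primes that split in $K$. There it is a principal series induced from a character of odd order on the units, so its local root number is $1$. The global root number is thus $(-1)^{[F:\Q]}=1$.
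\end{proof}

\subsection{Rank lowering}
A Kolyvagin prime $\lambda\nmid\fn$ \emph{realizes} $f\in\Hom_R(H_\fn,R)$ if, for some choice of $\Fr_\lambda$, we have $x(\Fr_\lambda^2)=f(x)$ for all $x\in H_\fn$.

\begin{definition}
A set $\cN$ of square-free products of Kolyvagin primes is \emph{ample} if $1\in\cN$ and, for every $\fn\in\cN$, every $f\in\Hom_R(H_\fn,R)$ is realized by a prime $\lambda$ with $\fn\lambda\in\cN$.
\end{definition}

Recall that the Lagrangians of a split quadratic space over a field fall into two families. Two of them are in the same family exactly when their intersection has even codimension in each, and then they have a common Lagrangian complement.

\begin{proposition}\label{steer}
Let $\cN$ be ample. Let $\Lambda\subset\cH$ be a Lagrangian such that the parity of $\dim(\Lambda_\kappa\cap\cL_\kappa)$ is independent of $\kappa$. Then there is $\fn\in\cN$ such that $\loc_p$ maps $H_\fn$ isomorphically onto $\Lambda$.
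\end{proposition}

\begin{proof}
\emph{Step 1: killing $Z_\fn$.} Suppose that $\lambda$ realizes $f$ and that $f(y)\neq0$ for some $y\in H_{\fn,\kappa}$. Let $x\in Z_{\fn\lambda,\kappa}$. The reciprocity law over $\kappa$ shows that $x$ and $y$ are orthogonal at $\lambda$, so $x$ is locally trivial at $\lambda$. Thus $Z_{\fn\lambda,\kappa}=Z_{\fn,\kappa}\cap\ker f$. As $R$ is self-injective, we can choose $f$ to be non-zero on every $H_{\fn,\kappa}$ and on every non-zero $Z_{\fn,\kappa}$. After finitely many steps we reach $\fn\in\cN$ with $Z_\fn=0$.

For such an $\fn$, the module $\Lambda_\fn\defeq\loc_p(H_\fn)$ is Lagrangian. To see this, let $2r$ be the rank of $\cH$. By duality over $\kappa$, the $\fm$-torsion of $\Lambda_\fn$ has dimension $r$, so the localization of $\Lambda_\fn$ at $\fm$ embeds in $R_\fm^r$. By duality over $R$ it has the same length as $R_\fm^r$. It is therefore free, hence injective, hence a summand.

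\emph{Step 2: an elementary move.} Suppose that $Z_\fn=0$. Let $x\in\cH$ satisfy $[x,x]=0$ and $[\Lambda_\fn,x]=R$, and let $\lambda$ realize $f\defeq[\loc_p(\cdot),x]$. We claim that
\begin{equation}\label{move}
Z_{\fn\lambda}=0,\qquad\Lambda_{\fn\lambda}=(\Lambda_\fn\cap x^\perp)\oplus Rx.
\end{equation}
Let $U$ be obtained from $H_\fn$ by dropping the condition at $\lambda$. Its image $\overline U$ in $\cH\oplus H_\lambda$ is its own orthogonal complement. The image of $H_\fn$ is $\overline U\cap(\cH\oplus Ra_\lambda)$, whose orthogonal complement is $\overline U+Ra_\lambda$. By the choice of $f$, this complement contains $(x,-b_\lambda)$. So some $u\in U$ has image $(x,\beta a_\lambda-b_\lambda)$, with $\beta\in R$.

Since $u$ and $x$ are isotropic, $\beta=0$. Hence $u\in H_{\fn\lambda}$, and $H_{\fn\lambda}=\ker f\oplus Ru$. Pairing with $\Lambda_\fn$ shows that $\loc_p$ is injective on this module. This proves \eqref{move}.

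\emph{Step 3: reaching $\Lambda$.} By Proposition \ref{parity} and the hypothesis, $\Lambda_{\fn,\kappa}$ and $\Lambda_\kappa$ lie in the same family either for all $\kappa$ or for none. A move changes the family for every $\kappa$, so we may assume that we are in the first case.

The Lagrangian complements of $\Lambda$ form an affine space over $R$. Lifting common complements from the residue fields, we find a Lagrangian $\Lambda'$ complementary to both $\Lambda_\fn$ and $\Lambda$. Applying \eqref{move} successively to the vectors of a basis of $\Lambda'$ leads from $\Lambda_\fn$ to $\Lambda'$. A basis of $\Lambda$ then leads from $\Lambda'$ to $\Lambda$.
\end{proof}

\section{Heegner points}

The aim of this section is to construct an ample set along which suitable Heegner points do not vanish.

\subsection{Shimura curves and periods}
We attach to each $\xi\in\Xi$ an auxiliary CM form, in the spirit of \cite{BDP}. Put $\mu\defeq\xi\chi_1\chi_0^{-1}$. The Hilbert newform with Galois representation $\Ind_K^F\mu$ has parallel weight $2$ and trivial character. It is supercuspidal at $\lambda_0$ and unramified above $\ell$, and its Hecke field $Q_\xi$ lies in $Q$.

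Let $D$ be the quaternion algebra over $F$ ramified at $\lambda_0$ and at all real places but one. It exists because $[F:\Q]$ is even. Fix an embedding $K\subset D$. Let $\mathrm{Sh}_U$ be the Shimura curve over $F$ of level $U\subset\widehat D^\times/\widehat F^\times$.

By \cite[\S\S1.2, 3.2]{YZZ}, the newform corresponds to an abelian variety $B$ over $F$ with $\End_F(B)\otimes\Q=Q_\xi$. Consider the morphisms $\mathrm{Sh}_U\to B$ that kill the Hodge class, for varying $U$. Tensored with $\Q$, they form a representation $\Pi_0$ of $\widehat D^\times$ over $Q_\xi$. Moreover $\Pi\defeq\Pi_0\otimes_{Q_\xi}\C$ is the finite part of the Jacquet--Langlands transfer of the newform. A non-zero element of $\Pi_0$ is non-constant on every geometric component.

For every finite place $v$ of $F$ we have
\begin{equation}\label{toric}
\Hom_{K_v^\times}(\Pi_v\otimes\chi_0^{\pm1},\C)\neq0.
\end{equation}
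At split places this always holds. At inert places $v\neq\lambda_0$, the character $\chi_0$ is trivial and $K_v^\times$ fixes a spherical vector. Finally, $\Pi_{\lambda_0}$ is the tame two-dimensional representation whose restriction to $K_{\lambda_0}^\times$ is $\chi_0\oplus\chi_0^{-1}$.

For $g\in\widehat D^\times$ let $x(g)\defeq[z_0,g]$, where $z_0$ is the point of the upper half-plane fixed by $K^\times$. These points are defined over anticyclotomic extensions of $K$. With a suitable normalization of class field theory, $t\in\widehat K^\times$ sends $x(g)$ to $x(tg)$. For an anticyclotomic character $\nu$ of finite order and $h\in\Pi$, put
\[ P_\xi(h,\nu)\defeq\int_{G_K}\nu(g)\,g\bigl(h(x(1))\bigr)\,dg\in B(K^{\mathrm{ab}})_\Q\otimes_{Q_\xi}\C. \]
This point is determined by its Kummer class, which lies in $H^1(K,\mu\nu)\oplus H^1(K,\mu^c\nu)$. Let $P_\xi^+(h,\nu)$ and $P_\xi^-(h,\nu)$ be the two components. By Faltings' theorem (\cite{Fal}) they are cut out by idempotents $e^\pm\in\End_K(B)\otimes\Qb$, which $\Gal(K/F)$ interchanges. We write $P_\xi(\nu)\neq0$ or $P^\pm_\xi(\nu)\neq0$ if the period is non-zero for some $h$.

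\subsection{Non-vanishing in the $\Z_\ell$-extension}
The next result is a variant of theorems of Cornut--Vatsal (\cite{CV}) and Aflalo--Nekov\'a\v{r} (\cite{AN}). Since $\Pi$ and $\chi_0$ are both ramified at $\lambda_0$, we give a proof. It follows Cornut's use of the Andr\'e--Oort conjecture in \cite{Cor}.

\begin{proposition}\label{CV}
We have $P_\xi(\chi_0\chi_2)\neq0$ for all but finitely many characters $\chi_2$ of finite order of $\Gal(K_\infty/K)$.
\end{proposition}

\begin{proof}
Identify $D_\fl$ with $\mathrm M_2(\Q_\ell)$ so that $K_\fl$ is diagonal. By \eqref{toric}, the prime-to-$\fl$ part of $\Pi$ has a non-zero functional that transforms by $\chi_0^{-1}$ under the prime-to-$\fl$ ideles of $K$. Choose $h=h^\fl\otimes h_\fl$, where this functional is non-zero on $h^\fl$, and $h_\fl$ is the characteristic function of $\Z_\ell^\times$ in the Kirillov model.

Let $g_m\defeq\bigl(\begin{smallmatrix}1&\ell^{-m}\\0&1\end{smallmatrix}\bigr)\in D_\fl^\times$, so that
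\begin{equation}\label{conj}
g_m^{-1}\begin{pmatrix}a&0\\0&1\end{pmatrix}g_m=\begin{pmatrix}a&(a-1)\ell^{-m}\\0&1\end{pmatrix}.
\end{equation}
The character $\chi_0$ and the functions $t\mapsto h(x(tg_m))$ factor through a fixed quotient $\mathcal T\times\Z_\ell$ of $\widehat K^\times/K^\times\widehat F^\times$. Here $\mathcal T$ is finite and has fixed field $K_\infty$. By \eqref{conj}, for $m\geq2$ only characters whose conductor at $\fl$ is exactly $\fl^m$ occur in the $m$-th function.

For large $m$, the characters of $\Gal(K_\infty/K)$ of conductor $\fl^m$ are all conjugate under $\mathrm{Aut}(\C/Q)$. This group preserves the non-vanishing of $P_\xi(\chi_0\chi_2)$. It therefore suffices to show that
\[ y_m\defeq\sum_{t\in\mathcal T}\chi_0(t)\,h(x(tg_m))\neq0\qquad\text{for all large }m. \]

Lift the elements of $\mathcal T$ to $\widehat K^\times$, and group them by the class of $t_\fl$ in $K_\fl^\times/K^\times F_\fl^\times$. We may assume that all lifts in the $i$-th group have the same $\fl$-component $u_i$, for $1\leq i\leq r$. Then $y_m=\sum_ih_i(x(u_ig_m))$, where $h_i$ is the sum of the vectors $\chi_0(t)t^\fl h$ over the $i$-th group. Applying the functional shows that $h_i\neq0$.

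Suppose that $y_m=0$ for infinitely many $m$. Apply a suitable $Q_\xi$-linear form $\C\to Q_\xi$ and clear denominators. We get morphisms $h_i':\mathrm{Sh}_U\to B$, not all zero in $\Pi_0$, such that $\sum_ih_i'(x(u_ig_m))$ is torsion for these $m$.

These points are defined over one anticyclotomic extension that is ramified at finitely many primes. Almost all inert primes split completely in it, so $B$ has finite torsion over it. After passing to a subsequence, the sum is therefore constant, and the tuples $(x(u_ig_m))_i$ lie on a proper subvariety of one geometric component of $\mathrm{Sh}_U^r$.

The tuples are special points in a single Hecke orbit. By the Andr\'e--Oort theorem for such sets (\cite{KY}), infinitely many lie on a proper special subvariety. On it, either one coordinate is constant, or two coordinates are related by a fixed Hecke correspondence. The first case is impossible, since \eqref{conj} shows that the degree of $x(u_ig_m)$ tends to infinity.

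In the second case there are $i\neq j$, a compact set $C\subset\widehat D^\times/\widehat F^\times$ and elements $a_m\in K^\times$ with $a_mu_jg_m\in u_ig_mC$. By \eqref{conj}, $a_mu_j/u_i$ tends to $1$ in $K_\fl^\times/F_\fl^\times$. So the $a_m$ stay in a compact subset of $\widehat K^\times/\widehat F^\times$, in which $K^\times/F^\times$ is discrete. One class therefore occurs infinitely often, and $u_j/u_i\in K^\times F_\fl^\times$. This is a contradiction.
\end{proof}

\subsection{Adding Kolyvagin primes}\label{secprop}
By Proposition \ref{CV} we may now fix a ramified $\chi_2$ and signs $\epsilon_\xi$ such that
\[ P_\xi^{\epsilon_\xi}(\chi_0\chi_2)\neq0\qquad\text{for all }\xi\in\Xi. \]
Let $\cN$ be the set of those $\fn$ for which there is an anticyclotomic character $\varphi$ of $p$-power order, ramified exactly at the primes dividing $\fn$, such that
\begin{equation}\label{defN}
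P_\xi^{(-1)^{\omega(\fn)}\epsilon_\xi}(\chi_0\chi_2\varphi)\neq0\qquad\text{for all }\xi\in\Xi.
\end{equation}
The following proof propagates non-vanishing through congruences in a tame direction; compare \cite{KN} for central $L$-values.

\begin{theorem}\label{ample}
The set $\cN$ is ample.
\end{theorem}

\begin{proof}
Clearly $1\in\cN$. Let $\fn\in\cN$, with character $\varphi$, and let $f\in\Hom_R(H_\fn,R)$. Put $\nu\defeq\chi_0\chi_2\varphi$. The objects below depend on $\xi$, which we omit from the notation. Write $\epsilon$ for the sign in \eqref{defN}.

\emph{Step 1: choice of $\lambda$.} Choose a morphism $h\in\Pi_0$, of level $U$, with $P^\epsilon(h,\nu)\neq0$. Let $V$ be an open subgroup of the image of $\widehat\cO_K^\times$ in $\widehat K^\times/\widehat F^\times$ that is contained in $U$ and in $\ker\nu$. Let $L/K$ be its class field, so that $y\defeq h(x(1))\in B(L)$.

Let $O$ be the ring of integers of $\Qb$. Multiply $e^+$ and $e^-$ by a common power of $p$, so that they lie in $\End_K(B)\otimes O$. The point
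\[ y_\nu\defeq\sum_{g\in\Gal(L/K)}\nu(g)\,ge^\epsilon y\in B(L)\otimes O \]
is not torsion. Let $\eta:G_L\to T_pB\otimes O$ be a Kummer cocycle of $y_\nu$.

The field $\Omega$ contains $L$ and $K(B[p^\infty])$. The element $z$ acts trivially on $H^1(\Omega/L,T_pB\otimes O)$, but it acts on $y_\nu$ by $\chi_2(z)^{-1}\neq1$. So $\eta$ restricts to a non-zero homomorphism on $G_\Omega$. The homomorphisms $\sigma\mapsto\eta(\sigma)$ and $\sigma\mapsto\eta(c\sigma c)$ are eigenvectors for $z$ with distinct eigenvalues. Hence their sum $\sigma\mapsto\eta((c\sigma)^2)$ is non-zero, and its kernel has infinite index.

Finitely many closed subgroups of infinite index cannot cover the coset in Lemma \ref{cheb}. So there is $\sigma$ in that coset with $\eta((c\sigma)^2)\neq0$ for all $\xi$. By the Chebotarev theorem, choose $\lambda$ outside any given finite set with $\Fr_\lambda$ close to $c\sigma$. Then $\lambda$ realizes $f$, and $t\defeq t(\lambda)$ is as large as we wish. Below, $C_1,C_2,C_3$ are constants independent of $\lambda$.

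Denote reduction modulo the chosen prime above $\lambda$ by a bar. The Tate module of $B$ is rationally induced from $K$, so $\Fr_\lambda^2$ acts on it as $-N\lambda$. The $p$-part of the group of points of $\overline B$ over the residue field of $K_\lambda$ is therefore $T_pB/p^t$. Under this identification $\bar y_\nu$ is $\eta(\Fr_\lambda^2)$, which is close to $\eta((c\sigma)^2)$. Consequently
\begin{equation}\label{order}
\beta\in O,\quad\beta\bar y_\nu=0\quad\Longrightarrow\quad v_p(\beta)\geq t-C_1.
\end{equation}

\emph{Step 2: the point of conductor $\lambda$.} Let $d_\lambda\in D_\lambda^\times=\mathrm{GL}_2(F_\lambda)$ be the diagonal matrix whose entries are a uniformizer and $1$. Put $y'\defeq h(x(d_\lambda))$. This point is defined over the class field $L'$ of $V\cap d_\lambda Ud_\lambda^{-1}$. The extension $L'/L$ is totally ramified above $\lambda$, and its Galois group $I$ has order dividing $N\lambda+1$. The character $\varphi_\lambda$ factors through $\Gamma\defeq\Gal(L'/K)$.

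The Hecke eigenvalue at $\lambda$ is zero. The norm and congruence relations for CM points (\cite[\S4]{Nek1}) therefore read
\begin{equation}\label{relations}
\Tr_{L'/L}y'\text{ is torsion},\qquad\overline{gy'}=\Fr_\lambda\overline{gy}\quad\text{for }g\in G_K.
\end{equation}

Let $p^a$ be the order of $\varphi_\lambda$, so that $|a-t|\leq c_0$, and let $\Gamma_0\subset\Gamma$ be its kernel. Choose $\gamma\in G_K$, independent of $\xi$, such that $\varphi_\lambda(\gamma)$ has order $p^a$. Put
\[ u\defeq\sum_{g\in\Gamma_0}\nu(g)\,ge^{-\epsilon}y',\qquad\gamma_*\defeq\nu(\gamma)\gamma. \]
Then $\gamma_*^{p^a}u=u$. Let $\mathcal Z\subset\mu_{p^a}$ be the set of eigenvalues of $\gamma_*$ that occur in $u$ after inverting $p$.

For $\zeta\in\mu_{p^a}$, let $\varphi_\zeta$ be the power of $\varphi_\lambda$ with $\varphi_\zeta(\gamma)=\zeta^{-1}$. The $\zeta$-component of $u$ is a non-zero multiple of $P^{-\epsilon}(d_\lambda h,\nu\varphi_\zeta)$. By the first relation in \eqref{relations}, $\varphi_\zeta$ is ramified at $\lambda$ whenever $\zeta\in\mathcal Z$. In particular $1\notin\mathcal Z$. It remains to find one $\zeta$ that belongs to $\mathcal Z$ for every $\xi$.

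\emph{Step 3: a common character.} The point $\prod_{\zeta\in\mathcal Z}(\gamma_*-\zeta)u$ is torsion. Its order is bounded, because $B[p^\infty]$ is unramified at $\lambda$ and so $B(L')[p^\infty]=B(L)[p^\infty]$.

On $O[\gamma_*]u$ define
\[ \mathrm{red}(u')\defeq\sum_{0\leq i<[\Gamma:I\Gamma_0]}\overline{\gamma_*^iu'}. \]
This map is $\gamma_*$-invariant, since $I$ acts trivially on reductions. The second relation in \eqref{relations}, together with $e^{-\epsilon}\Fr_\lambda=\Fr_\lambda e^\epsilon$, gives
\[ \mathrm{red}(u)=\#(I\cap\Gamma_0)\cdot\Fr_\lambda\bar y_\nu,\qquad v_p\bigl(\#(I\cap\Gamma_0)\bigr)\leq c_0. \]
It now follows from \eqref{order} that $\sum_{\zeta\in\mathcal Z}v_p(1-\zeta)\geq t-C_2$.

The sum of $v_p(1-\zeta)$ over all $\zeta\neq1$ in $\mu_{p^a}$ equals $a$. So the sum over those $\zeta\neq1$ that lie outside $\mathcal Z$ is at most $C_3$. If $t$ is large, then $a>C_3\,\#\Xi$, and some $\zeta$ lies in $\mathcal Z$ for every $\xi$. The character $\varphi\varphi_\zeta$ then shows that $\fn\lambda\in\cN$.
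\end{proof}

\section{Local-global principles for zero-cycles}

\subsection{From points to symbols}
Let $\varphi$ be an anticyclotomic character of $p$-power order, ramified exactly at the primes dividing $\fn$. Let $p^j$ be the order of its restriction to $G_k$; note that $j\geq1$ if $\fn\neq1$. Let $O\defeq W[\mu_{p^j}]$, with uniformizer $\varpi$, and let $L/k$ be the extension cut out by $\chi\varphi$.

Let $Y(\psi\chi\varphi)\subset H^1(k,O(\psi\chi\varphi))$ consist of the classes whose restriction to $L$ comes from $A_1(L)\otimes O$. Define $Y(\psi'\chi\varphi)$ and $Y(\psi_2\chi^{-1}\varphi^{-1})$ in the same way, using $A_2^c$ and $A_2$. These two modules are interchanged by $c$.

\begin{lemma}\label{points}
Reduction modulo $\varpi$ embeds $Y(\psi\chi\varphi)/\varpi$ in $\Sel_\fn(\cL)$. The $O$-rank of $Y(\psi\chi\varphi)$ is at least the number of extensions $\xi$ of $\psi$ with $P_\xi^+(\chi_0\chi_2\varphi)\neq0$. The same holds for $\psi'$ and $\cL'$.
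\end{lemma}

\begin{proof}
The $p$-adic Kummer map has torsion-free cokernel. So $Y(\psi\chi\varphi)$ is saturated, and its reduction embeds in $H$. At a place where $L/k$ is unramified, the reduced classes are flat if the place divides $p$, and unramified otherwise.

At a place above $\lambda\mid\fn$, a generator $\sigma$ of tame inertia acts by a root of unity $\zeta\neq1$ of $p$-power order. The element $\Fr_\lambda^2$ acts by some $\beta\equiv1\pmod p$. The tame relation shows that every cocycle $y$ satisfies
\[ (\zeta-1)\,y(\Fr_\lambda^2)=(\beta-1)\,y(\sigma). \]
As $v_p(\zeta-1)<1$, the reduction of $y$ is transverse.

For the rank, note that $H^1(k,\Qb(\psi\chi\varphi))=\bigoplus_\xi H^1(K,\Qb(\xi\chi\varphi))$, where $\xi$ runs over the extensions of $\psi$. The class $P_\xi^+(h,\chi_0\chi_2\varphi)$ lies in the summand indexed by $\xi$. Over a finite Galois extension $L'$ of $L$, it is the image of a Kummer class of $B$ under an equivariant map $V_pB\otimes\Qb\to V_pA_1\otimes\Qb$. By Faltings' theorem it comes from $A_1(L')\otimes\Qb$. Being Galois invariant, it comes from $A_1(L)\otimes\Qb$.
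\end{proof}

\begin{lemma}\label{symbol}
Suppose that $j\geq1$. If $y_1\in Y(\psi_1\chi\varphi)$ and $y_2\in Y(\psi_2\chi^{-1}\varphi^{-1})$, then the cup product of their reductions lies in the image of $\Symb_\psi(k)\otimes_{W_0}W$ in $H^2(k,\F)$.
\end{lemma}

\begin{proof}
Write $G\defeq\Gal(L/k)=G'\times\langle\sigma\rangle$, where $\sigma$ has order $p^j$. Put $\zeta\defeq\varphi(\sigma)$, $b\defeq p^{j-1}$ and $s\defeq p^j-1-2b$. Then $s\geq0$, because $p\geq3$.

Let $e_\chi\defeq\sum_{g\in G'}\chi(g)^{-1}g$. Define equivariant maps $\iota_1:O(\chi\varphi)\to W[G]$ and $\iota_2:O(\chi^{-1}\varphi^{-1})\to W[G]$ by
\[ \iota_1(a(\zeta))\defeq e_\chi(\sigma-1)^s(\sigma^b-1)a(\sigma),\qquad\iota_2(a(\zeta))\defeq e_{\chi^{-1}}(\sigma^{-b}-1)a(\sigma^{-1}), \]
for polynomials $a$ over $W$.

Give $W[G]$ the bilinear form for which $G$ is an orthonormal basis. The product of $\iota_1(a(\zeta))$ and $\iota_2(a'(\zeta))$ is the coefficient of the identity in
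\[ \#G'\cdot e_\chi(\sigma-1)^s(\sigma^b-1)^2a(\sigma)a'(\sigma). \]
Modulo $p$ we have $(\sigma-1)^s(\sigma^b-1)^2\equiv(\sigma-1)^{p^j-1}\equiv\sum_i\sigma^i$. So the coefficient is congruent to $\#G'\cdot a(1)a'(1)$.

By Shapiro's lemma, $\iota_i(y_i)$ is a class over $L$. It is obtained by restricting to $L$ and taking the coefficient of the identity, so it equals $\delta x_i$ for some $x_i\in A_i(L)\otimes W$. The cup product for the form on $W[G]$ corresponds to $\cores_{L/k}(\delta x_1\cup\delta x_2)$. Modulo $p$, this symbol is therefore $\#G'$ times the cup product of the reductions, and $p\nmid\#G'$.
\end{proof}

\subsection{Exactness for symbols}\label{secexact}

\begin{proposition}\label{main}
Let $w\neq w'$ be places in $\Sigma$. The image of $\Symb_\psi(k)\otimes_{W_0}W$ in $H^2(k,\F)$ contains a class with invariant $1$ at $w$, invariant $-1$ at $w'$ and invariant $0$ at the other places of $\Sigma$.
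\end{proposition}

\begin{proof}
By Theorem \ref{ample}, Proposition \ref{steer} applies to $\cN$. Apply it first to a Lagrangian complement $\Lambda$ of $\cL$. We get $\fn\in\cN$ with $\Sel_\fn(\cL)=0$, and $\omega(\fn)$ is even by Proposition \ref{parity}. Then Lemma \ref{points} and \eqref{defN} force $\epsilon_\xi=-1$ for every extension $\xi$ of $\psi$. The same argument applies to $\psi'$, so
\begin{equation}\label{signs}
\epsilon_\xi=-1\qquad\text{for all }\xi\in\Xi.
\end{equation}
Moreover $\dim(\Lambda_\kappa\cap\cL'_\kappa)$ is even, again by Proposition \ref{parity}. So $\cL_\kappa$ and $\cL'_\kappa$ lie in the same family.

Choose $\Delta$-stable complements $N\subset\cL$ and $N'\subset\cL'$ of $\cL\cap\cL'$, place by place. They are free over $R$ and dual to each other, and their rank $r$ is even. The orthogonal complement of $N\oplus N'$ contains $\cL\cap\cL'$ as a Lagrangian. Let $\Lambda^0$ be a Lagrangian of this space that is complementary to $\cL\cap\cL'$.

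By \eqref{two}, there is an $R$-basis $u_1,\dots,u_r$ of $N$ in which each vector is supported at a single place, with $u_1$ supported at $w$ and $u_2$ at $w'$. This holds even if $w$ and $w'$ are conjugate under $\Delta$. Let $u_i^*\in N'$ be the dual basis. Then $u_1^*$ is supported at $cw$ and $u_2^*$ at $cw'$. Put
\[ x\defeq u_1+u_2,\qquad x'\defeq u_1^*-u_2^*, \]
\[ \Lambda_1\defeq\Lambda^0\oplus Rx\oplus Rx'\oplus\bigoplus_{i=2}^{r/2}\Bigl(R(u_{2i-1}+u_{2i}^*)\oplus R(u_{2i}-u_{2i-1}^*)\Bigr). \]
Then $\Lambda_1$ is Lagrangian, with $\Lambda_1\cap\cL=Rx$ and $\Lambda_1\cap\cL'=Rx'$. The same is true over each residue field.

By Proposition \ref{steer}, there is $\fn\in\cN$ such that $\loc_p$ identifies $\Sel_\fn(\cL)$ with $Rx$ and $\Sel_\fn(\cL')$ with $Rx'$. By Proposition \ref{parity}, $\omega(\fn)$ is odd. Let $\varphi$ be as in \eqref{defN}. By \eqref{signs}, $P^+_\xi(\chi_0\chi_2\varphi)\neq0$ for all $\xi$.

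Both modules in Lemma \ref{points} therefore have rank at least $\#\Delta=\dim_\F R$, so both embeddings there are bijective. Choose $y\in Y(\psi\chi\varphi)$ and $y'\in Y(\psi'\chi\varphi)$ whose reductions localize to $x$ and $x'$. Lemma \ref{symbol}, applied to $y$ and $(y')^c$, gives a class whose invariants above $p$ are those of $x\cup(x')^c$. These are the required ones.
\end{proof}

We now drop the normalization of Lemma \ref{fields}.

\begin{theorem}\label{exact}
Let $A_1,A_2$ be abelian varieties over a number field $k$ that satisfy Assumption \ref{ass} in place of the $J_i$. For every $n\geq1$ the sequence
\[ \Symb(k)\longrightarrow\bigoplus_v\Symb(k_v)\longrightarrow M(-1)_{G_k} \]
is exact, and $\Symb(k_v)=0$ for $v\nmid p$.
\end{theorem}

\begin{proof}
We may take $k_1$ to be the field of definition of the two rings, which lies in $k(A_1[p^\infty],A_2[p^\infty])$. By restriction and corestriction we may then assume that $k_1=k$.

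By Corollary \ref{localsymb}, after tensoring with $W_0$ the sequence is the direct sum of the complexes \eqref{complex}. Fix one of them, with $\Sigma\neq\emptyset$. By Lemma \ref{descent} we may assume that $k$ is as in Lemma \ref{fields}.

After tensoring with $W$, the second map of \eqref{complex} is the sum $(W/p^n)^\Sigma\to W/p^n$, whose kernel is a direct summand. By Proposition \ref{main}, global symbols generate this kernel modulo $p$. We conclude by Nakayama's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{secA}
Fix base points on the curves. For a field $E\supset k$, Raskind--Spiess give a decomposition into Somekawa $K$-groups
\[ F^2(X_E)\simeq\bigoplus_{I\subset\{1,\dots,d\},\ \#I\geq2}K\bigl(E;(J_i)_{i\in I}\bigr) \]
(\cite[Corollary 2.4.1]{RS}). The summand indexed by $I$ is generated by symbols $\{(x_i)_{i\in I}\}_{E'/E}$ with $x_i\in J_i(E')$, and these satisfy the projection formula. It has a Galois symbol with values in $H^{\#I}(E,\bigotimes_{i\in I}J_i[p^n])$. The cycle class modulo $p^n$ of an element of $F^2(X_E)$ is determined by the Galois symbols of its components (\cite[Proposition 2.4]{Yam}). Over $k_v$ these vanish for $\#I\geq3$.

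Let $I=\{i,j\}$ and $M=J_i[p^n]\otimes J_j[p^n]$. Let $s_v\in\Symb(k_v)$ be the Galois symbol of the $I$-component of $z_v$. Let $\tau_i\in H^1(C_i,J_i[p^n])$ be the pull-back of the covering $p^n:J_i\to J_i$.

For $\beta\in\Hom_{G_k}(M,\mu_{p^n})$, the class $\beta(\tau_i\cup\tau_j)$ defines an element of $\Br(X)\{p\}$. Its value on $z_v$ is $\beta(s_v)$. Hence $(s_v)$ maps to zero in $M(-1)_{G_k}$. By Theorem \ref{exact}, $(s_v)$ comes from an element $z_I\in K(k;J_i,J_j)$. The cycle $z\defeq\sum_{\#I=2}z_I$ has the required classes. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{secB}
We need one more local statement.

\begin{lemma}\label{inj}
Under the hypotheses of Theorem \ref{thmB}, the Galois symbol is injective on $K(k_v;(J_i)_{i\in I})/p^n$ for all $v$ and all $I$ with $\#I\geq2$.
\end{lemma}

\begin{proof}
Write $\mathcal K(E)\defeq K(E;(J_i)_{i\in I})/p^n$. After an extension of degree prime to $p$, we may assume that the endomorphisms are defined over $k_v$ and that the reduction is good. If $v\nmid p$, then $\mathcal K(k_v)=0$ by \cite[Theorem 3.5]{RS}.

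Let $v\mid p$, and put $E\defeq k_v(J[p^n],\mu_{p^n})$. This is an abelian extension of $k_v$, with group $G$, say. For abelian varieties with good ordinary reduction over a $p$-adic field that contains $\mu_{p^n}$ and their $p^n$-torsion, the Galois symbol is injective (\cite[\S4]{RS}; see also \cite[\S2]{GLe}). So it is injective on $\mathcal K(E)$.

We claim that the norm $\mathcal K(E)\to\mathcal K(k_v)$ is onto. It suffices to check this modulo $p$. Renumber so that $1,2\in I$, and consider a symbol $\{x_1,x_2,\dots\}_{E'/k_v}$.

Over an unramified extension of $E'$, the point $x_1$ is congruent modulo $p$ to a point of the formal group of $J_1$, and the $p$-torsion of this formal group is a power of $\mu_p$. The class of $x_1$ is then a tuple of units. By local class field theory, these units become norms from the compositum with $E$ after a further unramified extension of degree $\#G$.

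So there is an unramified $E''/E'$ such that $x_1$ is, modulo $p$, the norm of some $x_1'\in J_1(EE'')$. Since $J_2$ has good reduction, $x_2$ is the norm of some $x_2'\in J_2(E'')$. By the projection formula, the symbol equals $\{x_1',x_2',\dots\}_{EE''/k_v}$ modulo $p$. This proves the claim.

If $\#I\geq3$, then $\mathcal K(E)=0$ and we are done. If $\#I=2$, then $\mathcal K(E)\simeq\Symb(E)$. By Corollary \ref{localsymb}, corestriction is an isomorphism $\Symb(E)_G\simeq\Symb(k_v)$. It factors as $\mathcal K(E)_G\twoheadrightarrow\mathcal K(k_v)\to\Symb(k_v)$, so the second map is injective.
\end{proof}

For $v\in\Sigma$, the character $\psi_1\psi_2\cyc^{-1}$ has a non-zero Hodge--Tate weight at $v$. So the order of $H^2(k_v,M_\psi)$ is bounded independently of $n$. By Lemma \ref{inj}, the group $\prod_vF^2(X_v)/p^n$ is therefore finite, and independent of $n$ for large $n$. Fix such an $n$. The cycle constructed in \S\ref{secA} has the same Galois symbols as $(z_v)$. By Lemma \ref{inj} it has the same image in this group. \qed

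\subsection{Proof of Theorem \ref{thmC}}\label{secC}
Let $S$ be one of the surfaces in the statement. Its Albanese variety is trivial. There is a dominant rational map to $S$, of degree prime to $p$, from a product $X=C_1\times C_2$ that satisfies Assumption \ref{ass}. In case (2) it is the quotient by $-1$.

In case (1), take both curves to be $u^m+v^m=w^m$. The map $(uw':vw':u'w:v'w)$ has degree $m$. The Jacobian has complex multiplication over $\Q(\mu_m)$ by a quotient of $\Z[\mu_m\times\mu_m]$, which is \'etale at $p$. Its torsion points therefore generate an abelian extension of $\Q(\mu_m)$. Under the additional hypotheses of the theorem, $p$ splits completely in the CM rings, so the reduction is potentially ordinary in both cases.

Blow up closed points of $X$ to obtain a morphism $g:\widetilde X\to S$. This does not change $\CH_0$ or the Brauer group. Let $(z_v)$ be a family of classes of degree $0$ on $S$ that is orthogonal to $\Br(S)\{p\}$. Each $g^*z_v$ lies in the Albanese kernel, because the Albanese variety of $S$ is trivial. The family $(g^*z_v)$ is orthogonal to $\Br(X)\{p\}$, by the projection formula for $g_*:H^2(\widetilde X,\mu_{p^n})\to H^2(S,\mu_{p^n})$.

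Apply Theorem \ref{thmA} or Theorem \ref{thmB} to this family and push the resulting cycle forward. Since $g_*g^*$ is multiplication by an integer prime to $p$, the conclusions for $S$ follow. \qed

\end{document}
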